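\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\defeq}{\stackrel{\rm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A direct proof of 3D ZK asymptotic stability]{A direct proof of asymptotic stability for solitary waves of the 3D quadratic Zakharov-Kuznetsov equation}
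\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah, Holmer, Roudenko and Yang proved that the solitary waves of
$$
\partial_t u+\partial_x\Delta u+\partial_x u^2=0
$$
on $\R^3$ are asymptotically stable in the energy space, with $L^2$ convergence in conic regions of any angle below $\frac{\pi}{3}$. Their proof uses limiting solutions, a gain of regularity, two Liouville theorems, and a spectral property checked numerically. We give a short proof of the same theorem. The spectral property is proved by hand, by completing two squares. Two virial estimates, applied to the solution itself, then show that the local $H^1$ norm of the remainder is square integrable in time, and the theorem follows.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns real-valued solutions $u(\bx,t)$, with $\bx=(x,y,z)\in\R^3$, of
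$$
\text{(3D ZK)}\qquad\qquad \partial_t u+\partial_x\Delta u+\partial_x u^2=0 .\qquad\qquad
$$
Zakharov \& Kuznetsov \cite{ZK} introduced this analogue of the Korteweg-de Vries (KdV) equation as a model for ion-acoustic waves in a magnetized plasma. The flow preserves the mass and the energy,
$$
M(u)=\int u^2\,d\bx,\qquad E(u)=\frac12\int|\nabla u|^2\,d\bx-\frac13\int u^3\,d\bx .
$$
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^2$, and let $\bi=(1,0,0)$. For every $c>0$ there is a solitary wave
$$
u(\bx,t)=Q_c(\bx-c^{-2}t\,\bi),\qquad Q_c(\bx)\defeq c^{-2}Q(c^{-1}\bx).
$$

Herr \& Kinoshita \cite{HK} proved local well-posedness in $H^s(\R^3)$ for $s>-\frac12$. Together with the conservation laws, this gives for each $u_0\in H^1$ a global solution $u\in C(\R;H^1)$ with constant mass and energy. Orbital stability of the solitary waves is due to de Bouard \cite{deB}. Asymptotic stability was proved in two dimensions by C\^ote, Mu\~noz, Pilod \& Simpson \cite{CMPS}, and in three dimensions by Farah, Holmer, Roudenko \& Yang \cite{FHRY}. The Liouville theorems of these two papers were later applied to sums of solitary waves by Pilod \& Valet \cite{PV}. We give a new proof of the main result of \cite{FHRY}, which is the following.

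\begin{theorem}[main theorem]\label{T:main}
There are constants $\alpha_0>0$ and $C_0>0$ with the following property. Let $0<\alpha\leq\alpha_0$, and let $u$ be the solution of the 3D ZK whose initial datum satisfies $\|u_0-Q\|_{H^1}\leq\alpha$. Then there are $C^1$ functions $c(t)>0$ and $\ba(t)\in\R^3$ such that, with
$$
\epsilon(\bx,t)\defeq c(t)^2u(c(t)\bx+\ba(t),t)-Q(\bx),
$$
we have:
\begin{enumerate}
\item (orbital stability) $\|\epsilon(t)\|_{H^1}\leq C_0\alpha$ for all $t\in\R$;
\item (convergence of the parameters) for some $c_*$ with $|c_*-1|\leq C_0\alpha$,
$$
c(t)\to c_*\quad\text{and}\quad \ba'(t)\to c_*^{-2}\bi\qquad\text{as }t\to+\infty;
$$
\item (weak convergence) $\epsilon(t)\rightharpoonup0$ in $H^1$ as $t\to+\infty$;
\item (strong convergence in conic regions) if $\delta\geq C_0\alpha$ and $0\leq\theta\leq\frac\pi3-\delta$, then
$$
\|\epsilon(t)\|_{L^2\left(x>(-1+\delta)t-\sqrt{y^2+z^2}\,\tan\theta\right)}\to0\qquad\text{as }t\to+\infty .
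$$
\end{enumerate}
\end{theorem}

The proof in \cite{FHRY} extracts a limiting solution along a sequence of times. It shows that this solution decays exponentially, and then that it is smooth, using Littlewood-Paley analysis and maximal function estimates. A second limit and a second regularity argument reduce the problem to a linear Liouville theorem. That theorem rests on the positivity of a quadratic form, which is checked by computing eigenvalues and eigenfunctions numerically. For the two-dimensional version of this form, Holmer \& Roudenko \cite{HR} recently reduced the computation to a few numerical checks. We know of no earlier analytic proof of the positivity.

Our proof differs in two ways. First, we prove the positivity analytically (Proposition \ref{P:spectral}). An identity for $xQ$ allows us to complete two squares, and the error is controlled by two elementary inequalities between integrals of $Q$. Second, we take no limits of solutions. We cut off the remainder, smooth it once, and apply a linear virial estimate to the result. The cutoff is logarithmic, so the virial weight $x$ needs no truncation. This yields an integrated local decay estimate (Proposition \ref{P:decay}), from which the theorem follows in about a page. Apart from the existence of the solution, we quote only the classical facts about $Q$ listed in \S\ref{S:notation}.

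Several of the tools are borrowed. The weighted mass identity goes back to Kato \cite{Kato}. Martel \& Merle \cite{MM} deduced asymptotic stability for generalized KdV equations directly from virial and monotonicity estimates. Monotonicity for oblique weights in ZK is from \cite{CMPS}, and the conic weight, the orthogonality conditions and the quadratic form are those of \cite{FHRY}. The passage to a dual variable is due to Martel \cite{Martel}, and its regularization by $(1-\gamma\Delta)^{-1}$ to Kenig \& Martel \cite{KM}. Both were used for the 2D cubic ZK equation in \cite{FHRY2,CLY}. The coupling of a virial estimate at a large scale with one for a transformed variable follows Kowalczyk, Martel \& Mu\~noz \cite{KMM}. Holmer \& Malik \cite{HM} apply that scheme to gray solitons of the Gross-Pitaevskii equation, and they also cut off before transforming.

\section{Outline of the paper}\label{S:outline}

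The argument applies to weak solutions, for which uniqueness and energy conservation are not assumed.

\begin{definition}[$\alpha$-close solutions]\label{D:close}
An \emph{$\alpha$-close solution} is a function $u\in C(\R;L^2)\cap L^\infty(\R;H^1)$ that solves the 3D ZK in the sense of distributions and satisfies
$$
\inf_{\ba\in\R^3}\|u(\cdot+\ba,t)-Q\|_{H^1}\leq\alpha\qquad\text{for all }t\in\R .
$$
\end{definition}

\begin{lemma}[orbital stability]\label{L:orbital}
If $\|u_0-Q\|_{H^1}\leq\alpha\ll1$, then the solution with initial datum $u_0$ is $C\alpha$-close, for an absolute constant $C$.
\end{lemma}

This is de Bouard's theorem \cite{deB}. We recall the proof in \S\ref{S:decomp}, together with that of the next lemma. Let
$$
\cL=1-\Delta-2Q,\qquad \Lambda=2+\bx\cdot\nabla,\qquad Z_c=(Q_c^2,\nabla Q_c),\qquad
\|f\|_{\loc}^2=\int e^{-|\bx|/2}f^2\,d\bx .
$$

\begin{lemma}[parameters]\label{L:param}
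Let $u$ be an $\alpha$-close solution with $\alpha\ll1$. There are $C^1$ functions $c(t)$, $\ba(t)$ such that $\eta(\bx,t)\defeq u(\bx+\ba(t),t)-Q_{c(t)}(\bx)$ satisfies, for all $t$,
\begin{equation}\label{E:orth}
\la\eta,Z_c\ra=0,\qquad |c-1|+\|\eta\|_{H^1}\lesssim\alpha .
\end{equation}
Set $m=(m_0,\bm)\defeq(c'/c,\ \ba'-c^{-2}\bi)$ and $Y_c\defeq m_0\Lambda Q_c+\bm\cdot\nabla Q_c$. Then
\begin{equation}\label{E:eta}
\partial_t\eta+\partial_x\Delta\eta=\ba'\cdot\nabla\eta-\partial_x(2Q_c\eta+\eta^2)+Y_c,
\end{equation}
and
\begin{equation}\label{E:m}
|m|\lesssim\|\eta\|_{\loc},\qquad |\ba'-\bi|\lesssim\alpha .
\end{equation}
\end{lemma}

From now on $c$, $\ba$, $\eta$ and $m$ are those of Lemma \ref{L:param}. Note that $\epsilon(\bx,t)=c^2\eta(c\bx,t)$.

\begin{theorem}[main theorem for weak solutions]\label{T:weak}
For $\alpha\ll1$ and a suitable absolute constant $C_0$, conclusions (1)--(4) of Theorem \ref{T:main} hold for every $\alpha$-close solution.
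\end{theorem}

Theorem \ref{T:main} follows from Lemma \ref{L:orbital} and Theorem \ref{T:weak}. The version of the theorem for ``Class B'' solutions in \cite{FHRY} is covered as well. There, closeness to $Q$ is measured up to scaling, but the assumption $M(u)=M(Q)$ forces the scale to be $1+O(\alpha)$.

In \S\ref{S:conclusion} we deduce Theorem \ref{T:weak} from the following estimate.

\begin{proposition}[integrated local decay]\label{P:decay}
There is an absolute constant $A\geq8$ such that every $\alpha$-close solution with $\alpha\ll1$ satisfies
$$
\int_0^\infty\!\!\int\sech^2(x/A)\,(|\nabla\eta|^2+\eta^2)\,d\bx\,dt\lesssim\alpha^2 .
$$
In particular, $\int_0^\infty\|\eta\|_{\loc}^2\,dt\lesssim\alpha^2$.
\end{proposition}

\subsection{Outline of proof of Proposition \ref{P:decay}}

The proposition is obtained in \S\ref{S:decay} by combining two estimates. The first controls $\eta$ on a large region in terms of $\|\eta\|_{\loc}$. We write $\nabla_\perp=(\partial_y,\partial_z)$.

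\begin{lemma}[monotonicity]\label{L:mono}
There are absolute constants $C_1$, $C$ such that the following holds for $\alpha$-close solutions with $\alpha\ll1$. Let $C_1\alpha\leq\delta<1$. Let $\phi(\bx,t)$ be smooth and bounded with all its derivatives, and suppose that
\begin{gather}
|\phi|\leq\la x\ra,\qquad 0<\phi_x\leq1,\qquad|\nabla\phi_x|\leq\phi_x,\label{E:phi1}\\
|\nabla_\perp\phi|\leq\sqrt3\,(1-\delta)\phi_x,\qquad \phi_t+\partial_x\Delta\phi\leq(1-\delta)\phi_x .\label{E:phi2}
\end{gather}
Then, for almost every $t$,
$$
\frac{d}{dt}\int\phi\,\eta^2+\frac\delta2\int\phi_x(|\nabla\eta|^2+\eta^2)\leq C\|\eta\|_{\loc}^2 .
$$
\end{lemma}

The proof is in \S\ref{S:mono}. The second estimate is linear, and it will control $\|\eta\|_{\loc}$. Let $X^k$ be the space with norm
$$
\|f\|_{X^k}=\|f\|_{H^k}+\|xf\|_{H^k}.
$$

\begin{lemma}[virial estimate with forcing]\label{L:virial}
Let $I=[0,T]$. Suppose that $w\in C(I;H^2)\cap L^\infty(I;X^3)$ solves
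$$
\partial_tw=\partial_x\cL w+\beta_0\Lambda Q+\boldsymbol{\beta}\cdot\nabla Q+F,
$$
where $\beta_0(t)$, $\boldsymbol{\beta}(t)$ are bounded and $F\in L^\infty(I;X^1)$. Then, with an absolute constant,
$$
\int_I\|w\|_{H^3}^2\,dt\lesssim\sup_I\|w\|_{X^2}^2+\int_I\Big(\|F\|_{X^1}^2+|\la w,Z_1\ra|^2\Big)\,dt .
$$
\end{lemma}

In \S\ref{S:virial} we reduce this lemma to the positivity of the form
\begin{equation}\label{E:A}
\cA(v)\defeq\la\cL v,v\ra+2\|v_x\|^2-2\int xQ_x\,v^2-2\sigma\la v,xQ\ra,\qquad
\sigma=\sigma(v)\defeq\frac{\la v_x,Q^2\ra}{\|Q\|^2}.
\end{equation}
Up to a factor $2$, this is the form studied numerically in \cite{FHRY}.

\begin{proposition}[spectral property]\label{P:spectral}
If $v\in H^1$ and $\la v,Q\ra=\la v,Q_x\ra=0$, then
$$
\cA(v)\geq\tfrac13\la\cL v,v\ra .
$$
\end{proposition}

The proof, given in \S\ref{S:spectral}, uses nothing from \S\S\ref{S:mass}--\ref{S:virial}.

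\subsection{Notation and facts about $Q$}\label{S:notation}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and pairing of $L^2(\R^3)$, and we put $\la x\ra=(1+x^2)^{1/2}$ and $M_0=\|Q\|^2$. Integrals without a measure are over $\R^3$. Implicit constants are absolute unless we say otherwise.

We use the following classical facts (Kwong \cite{Kwong}, Weinstein \cite{W}; see also \cite{CGNT}). The function $Q$ is smooth and radially decreasing, and each of its derivatives is $O(e^{-|\bx|})$. The operator $\cL$ has essential spectrum $[1,\infty)$ and kernel $\spn\{Q_x,Q_y,Q_z\}$. Since the nonlinearity is $L^2$-subcritical, for $f\in H^1$,
\begin{align}
\la\cL f,f\ra&\geq0&&\text{if }f\perp Q,\label{E:nonneg}\\
\la\cL f,f\ra&\gtrsim\|f\|_{H^1}^2&&\text{if }f\perp Q,\ \nabla Q.\label{E:coercive}
\end{align}

For $c$ near $1$, it follows that $Q_c$, $\Lambda Q_c$ and their derivatives in $\bx$ and $c$ are $O(e^{-3|\bx|/4})$. The equation for $Q$ gives
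\begin{equation}\label{E:LQ}
\cL Q=-Q^2,\qquad\cL\Lambda Q=-2Q,\qquad\cL(xQ)=-xQ^2-2Q_x .
\end{equation}
Integration by parts gives $\la\Lambda Q,Q\ra=\frac12M_0$ and $\la\Lambda Q,Q^2\ra=\int Q^3$. Also $\la\Lambda Q,Q^2\ra=-\la\cL\Lambda Q,Q\ra=2M_0$ and $\|\nabla Q\|^2=\int Q^3-M_0$. Thus
\begin{equation}\label{E:poho}
\la\Lambda Q,Q\ra=\tfrac12M_0,\qquad\la\Lambda Q,Q^2\ra=\int Q^3=2M_0,\qquad\|Q_x\|^2=\tfrac13M_0 .
\end{equation}

\section{The weighted mass identity}\label{S:mass}

The next lemma justifies all our virial computations at the $H^1$ level.

\begin{lemma}\label{L:Kato}
Let $I$ be a compact interval. Suppose that $f\in C(I;L^2)\cap L^\infty(I;H^1)$ and that $g=\partial_tf+\partial_x\Delta f$ belongs to $L^\infty(I;H^{-1})$. If $\phi(\bx,t)$ is smooth and bounded with all its derivatives, then $\int\phi f^2$ is absolutely continuous in $t$, and
\begin{equation}\label{E:Kato}
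\frac{d}{dt}\int\phi f^2=\int(\phi_t+\partial_x\Delta\phi)f^2-\int\big(\phi_x|\nabla f|^2+2f_x\nabla\phi\cdot\nabla f\big)+2\la g,\phi f\ra .
\end{equation}
The same holds for $\phi=x$ if, in addition, $f\in L^\infty(I;X^1)$.
\end{lemma}

\begin{proof}
Mollify $f$ and $g$ in space. The resulting functions $f_n$, $g_n$ satisfy the same equation, and $f_n$ is Lipschitz in time with values in every $H^k$. For them, \eqref{E:Kato} is an integration by parts. Integrate it in time and let $n\to\infty$. Since $f_n(t)\to f(t)$ in $H^1$ and $g_n(t)\to g(t)$ in $H^{-1}$, with uniform bounds, dominated convergence applies. For the last statement, take $\phi=R\tanh(x/R)$ and let $R\to\infty$.
\end{proof}

If $u$ is an $\alpha$-close solution, then $u^2\in L^\infty(\R;L^2)$, because $H^1\subset L^4$. The lemma with $\phi=1$ therefore shows that $M(u)$ is constant.

\section{Decomposition near the solitary wave}\label{S:decomp}

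\begin{proof}[Proof of Lemma \ref{L:orbital}]
Let $D(t)=\inf_{\ba}\|u(\cdot+\ba,t)-Q\|_{H^1}$. This function is continuous, and $D(0)\leq\alpha$. While $D$ is small, the implicit function theorem provides a translation for which $e=u(\cdot+\ba,t)-Q$ satisfies $e\perp\nabla Q$ and $\|e\|_{H^1}\sim D$. Conservation of mass gives $|\la e,Q\ra|\lesssim\alpha+D^2$. The functional $E+\frac12M$ is conserved and has a critical point at $Q$, so
$$
\tfrac12\la\cL e,e\ra-\tfrac13\int e^3=O(\alpha^2).
$$
Applying \eqref{E:coercive} to $e-M_0^{-1}\la e,Q\ra Q$, we find $D^2\lesssim\alpha^2+D^3$. By continuity, $D\lesssim\alpha$ for all time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:param}]
The map
$$
(f,c,\ba)\mapsto\la f-Q_c(\cdot-\ba),\,Z_c(\cdot-\ba)\ra\in\R^4
$$
is smooth on $H^{-3}\times(0,\infty)\times\R^3$ and vanishes at $(Q(\cdot-\ba_0),1,\ba_0)$ for each $\ba_0$. By \eqref{E:poho} and parity, its Jacobian in $(c,\ba)$ at such a point is the invertible matrix
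$$
J=M_0\operatorname{diag}(2,\tfrac13,\tfrac13,\tfrac13).
$$
The implicit function theorem gives, at each time, parameters satisfying \eqref{E:orth}. Two such choices have nearby centers, so they coincide by local uniqueness. The equation shows that $u\in C^1(\R;H^{-3})$, and hence $c$ and $\ba$ are $C^1$.

Equation \eqref{E:eta} follows from $\Delta Q_c+Q_c^2=c^{-2}Q_c$ and $\partial_cQ_c=-c^{-1}\Lambda Q_c$. Now differentiate $\la\eta,Z_c\ra=0$ in time, insert \eqref{E:eta} with $\ba'=c^{-2}\bi+\bm$, and move all derivatives onto $Z_c$. Since $\la Y_c,Z_c\ra=(J+O(\alpha))m$, we obtain
$$
|m|\lesssim\|\eta\|_{\loc}+\|\eta\|_{\loc}^2+|m|\,\|\eta\|_{\loc}.
$$
As $\|\eta\|_{\loc}\lesssim\alpha\ll1$, this proves \eqref{E:m}.
\end{proof}

\section{Monotonicity}\label{S:mono}

We apply Lemma \ref{L:Kato} to \eqref{E:eta} and integrate by parts. This gives
\begin{equation}\label{E:mass-eta}
\begin{aligned}
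\frac{d}{dt}\int\phi\eta^2={}&\int(\phi_t+\partial_x\Delta\phi-\ba'\cdot\nabla\phi)\eta^2+\frac43\int\phi_x\eta^3+R_\phi\\
&-\int\Big(\phi_x(3\eta_x^2+|\nabla_\perp\eta|^2)+2\eta_x\nabla_\perp\phi\cdot\nabla_\perp\eta\Big),
\end{aligned}
\end{equation}
where
$$
R_\phi=2\int(\phi_xQ_c-\phi\,\partial_xQ_c)\eta^2+2\la Y_c,\phi\eta\ra .
$$
By \eqref{E:m} and the decay of $Q$,
\begin{equation}\label{E:R}
|R_\phi|\lesssim\|\eta\|_{\loc}^2\qquad\text{whenever }|\phi|\leq\la x\ra\text{ and }|\phi_x|\leq1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:mono}]
We have $2\sqrt3\,|\eta_x||\nabla_\perp\eta|\leq3\eta_x^2+|\nabla_\perp\eta|^2$. By \eqref{E:phi2}, the second line of \eqref{E:mass-eta} is thus at most $-\delta\int\phi_x|\nabla\eta|^2$. Since $|\nabla\phi|\leq2\phi_x$ and $|\ba'-\bi|\lesssim\alpha$, \eqref{E:phi2} also gives
$$
\phi_t+\partial_x\Delta\phi-\ba'\cdot\nabla\phi\leq(-\delta+C\alpha)\phi_x .
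$$
Finally, $H^1\subset L^4$ and $|\nabla\phi_x|\leq\phi_x$ imply
$$
\int\phi_x|\eta|^3\leq\|\eta\|\,\|\phi_x^{1/2}\eta\|_{L^4}^2\lesssim\alpha\int\phi_x(|\nabla\eta|^2+\eta^2).
$$
For $C_1$ large, the terms of size $\alpha$ are absorbed, and \eqref{E:R} completes the proof.
\end{proof}

\section{Local decay implies asymptotic stability}\label{S:conclusion}

Here we prove Theorem \ref{T:weak}, assuming Proposition \ref{P:decay}. Conclusion (1) follows from \eqref{E:orth}.

\medskip\noindent\emph{Proof of (4).}
Let $\tau=\tan\theta$. Since $\tan'\geq1$, we have $\tau\leq\sqrt3-\delta$. For $K\geq1$ and $r>0$, define
$$
\phi_r(\bx,t)=\frac12+\frac12\tanh\left(\frac{x+\tau\sqrt{1+y^2+z^2}+(1-\frac\delta2)t-r}{K}\right).
$$
This weight $\phi=\phi_r$ satisfies
$$
\phi_t=(1-\tfrac\delta2)\phi_x,\qquad|\nabla_\perp\phi|\leq\tau\phi_x,\qquad|\nabla\phi_x|+|\partial_x\Delta\phi|\lesssim K^{-1}\phi_x .
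$$
Fix $K$ to be a large multiple of $\delta^{-1}$. Then \eqref{E:phi1} and \eqref{E:phi2} hold with $\delta/4$ in place of $\delta$. If $C_0\geq4C_1$, Lemma \ref{L:mono} gives, for $t\geq t_0\geq0$,
\begin{equation}\label{E:tail}
\int\phi_r(t)\,\eta(t)^2\leq\int\phi_r(t_0)\,\eta(t_0)^2+C\int_{t_0}^\infty\|\eta\|_{\loc}^2\,ds .
\end{equation}

Let $\Omega_t$ be the region in (4). For $C_0$ large we have $c(t)(1-\delta)\leq1-\frac34\delta$. At each point of the dilated region $c(t)\Omega_t$, the numerator in the definition of $\phi_r$ is therefore at least $\frac\delta4t-r$. So $\phi_r\geq\frac12$ there once $t\geq4r/\delta$, and for such $t$,
$$
\|\epsilon(t)\|_{L^2(\Omega_t)}^2=c(t)\int_{c(t)\Omega_t}\eta(t)^2\lesssim\int\phi_r(t)\,\eta(t)^2 .
$$
Hence $\limsup_{t\to\infty}\|\epsilon(t)\|_{L^2(\Omega_t)}^2$ is bounded by a constant times the right side of \eqref{E:tail}, for all $r$ and $t_0$. The first term there tends to $0$ as $r\to\infty$, by dominated convergence. The second tends to $0$ as $t_0\to\infty$, by Proposition \ref{P:decay}. This proves (4).

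\medskip\noindent\emph{Proof of (3).}
Taking $\delta=\frac12$ and $\theta=0$ in (4), we see that $\epsilon(t)\to0$ in $L^2$ on every ball. Since $\epsilon$ is bounded in $H^1$, (3) follows. For the same reason, $\|\eta(t)\|_{\loc}\to0$.

\medskip\noindent\emph{Proof of (2).}
With $\phi=1$, \eqref{E:mass-eta} and \eqref{E:R} give $|\frac{d}{dt}\|\eta\|^2|\lesssim\|\eta\|_{\loc}^2$. The right side is integrable on $[0,\infty)$, so $\|\eta(t)\|^2$ has a limit. In the identity
$$
M(u)=c^{-1}M_0+2\la Q_c,\eta\ra+\|\eta\|^2,
$$
the left side is constant and $\la Q_c,\eta\ra\to0$. Thus $c(t)$ has a limit $c_*$, and $|c_*-1|\lesssim\alpha$ by \eqref{E:orth}. Finally, $|\ba'-c^{-2}\bi|\lesssim\|\eta\|_{\loc}\to0$ by \eqref{E:m}. \qed

\section{Proof of the local decay estimate assuming the virial estimate}\label{S:decay}

We prove Proposition \ref{P:decay}. There are two parameters, $0<\gamma\leq1$ and $A\geq8$. We will fix $\gamma$ first, then $A$, and then the upper bound for $\alpha$. Until they are fixed, implicit constants do not depend on them, and no constant depends on $T>0$. Set
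$$
N(t)^2=\int\sech^2(x/A)(|\nabla\eta|^2+\eta^2),\qquad\kappa=\frac1{\log A}+A\alpha,\qquad\Sigma=\{\bx:|x|\leq A\}.
$$
We have $\sech^2(x/A)\geq e^{-|x|/4}$. Together with \eqref{E:m} and the Sobolev inequality for $\sech(x/A)\eta$, this gives
\begin{equation}\label{E:N}
|m|+\|\eta\|_{\loc}+\|\eta\|_{H^1(\Sigma)}+\|\eta\|_{L^4(\Sigma)}\lesssim N .
\end{equation}

\subsection{The estimate at scale $A$}
The weight $\phi=A\tanh(x/A)$ has $\phi_x=\sech^2(x/A)$, $|\phi_{xx}|\leq2A^{-1}\phi_x$ and $|\phi_{xxx}|\leq4A^{-2}\phi_x$. Lemma \ref{L:mono} applies with $\delta=\frac12$, and integration in time gives
\begin{equation}\label{E:first}
\int_0^TN^2\,dt\lesssim A\alpha^2+\int_0^T\|\eta\|_{\loc}^2\,dt .
\end{equation}

\subsection{The cutoff}
Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let
$$
\chi(x)=\chi_0\Big(\frac{\log\la x\ra}{\log A}\Big),\qquad f=\chi\eta .
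$$
Then $\chi$ is supported in $\Sigma$, it equals $1$ where $\la x\ra\leq\sqrt A$, and
\begin{equation}\label{E:chi}
\la x\ra\big(|\chi'|+|\chi'''|\big)\lesssim\frac1{\log A}.
\end{equation}
The factor $\la x\ra$ in \eqref{E:chi} is the reason for using a logarithm. We also have $(1-\chi)e^{-|\bx|/8}\lesssim\kappa$ and $|c-1|\lesssim\kappa$. Using $\la f,Z_1\ra=\la\eta,\chi Z_1-Z_c\ra$, we deduce
\begin{equation}\label{E:f}
\|\eta\|_{\loc}\lesssim\|f\|+\kappa N,\qquad|\la f,Z_1\ra|\lesssim\kappa N,\qquad\|\chi Y_c-Y_1\|_{X^0}\lesssim\kappa N,
\end{equation}
where $Y_1=m_0\Lambda Q+\bm\cdot\nabla Q$.

Write \eqref{E:eta} as $\partial_t\eta=\partial_x\cL\eta+Y_c+G$, with
$$
G=(\ba'-\bi)\cdot\nabla\eta-\partial_xh,\qquad h=2(Q_c-Q)\eta+\eta^2 .
$$
By \eqref{E:N} and $\|\eta\|_{L^4}\lesssim\alpha$, we have $\|h\|_{L^2(\Sigma)}\lesssim\alpha N$. Derivatives map $X^0$ to $X^{-1}$, and $\chi\partial_xh=\partial_x(\chi h)-\chi'h$. Therefore
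$$
\|\chi G\|_{X^{-1}}\lesssim A\alpha N .
$$
The commutator with $\chi$ is
$$
\Gamma\defeq\partial_x\cL(\chi\eta)-\chi\partial_x\cL\eta
=\chi'(1-2Q)\eta-\chi'''\eta-\operatorname{div}(\chi'\nabla\eta)-2\partial_x(\chi'\eta_x),
$$
so $\|\Gamma\|_{X^{-1}}\lesssim N/\log A$ by \eqref{E:N} and \eqref{E:chi}. With $H=\chi G+(\chi Y_c-Y_1)-\Gamma$, we arrive at
\begin{equation}\label{E:f-eq}
\partial_tf=\partial_x\cL f+Y_1+H,\qquad\|H\|_{X^{-1}}\lesssim\kappa N .
\end{equation}

\subsection{The regularization}
Let $S=(1-\gamma\Delta)^{-1}$ and $w=Sf$. The symbol of $S$ and its first derivatives are bounded by $\min(1,\gamma^{-1}(1+|\boldsymbol{\xi}|^2)^{-1})$. By the Plancherel theorem,
\begin{equation}\label{E:S}
\|Sg\|_{X^k}+\gamma\|Sg\|_{X^{k+2}}\lesssim\|g\|_{X^k}.
\end{equation}
In particular, $w\in C(\R;H^2)$ and $\|w\|_{X^3}\lesssim\gamma^{-1}A\alpha$. From $f=w-\gamma\Delta w$, \eqref{E:m} and \eqref{E:f}, we get
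\begin{equation}\label{E:recover}
|m|+\|\eta\|_{\loc}\lesssim\|w\|_{H^3}+\kappa N,\qquad|\la w,Z_1\ra|\lesssim\gamma\|w\|_{H^3}+\kappa N .
\end{equation}

Now apply $S$ to \eqref{E:f-eq}. We use $S=1+\gamma S\Delta$ and
$$
S(Qf)=Qw+\gamma S(2\nabla Q\cdot\nabla w+w\Delta Q).
$$
The result is $\partial_tw=\partial_x\cL w+Y_1+F$, where
$$
F=SH+\gamma S\Delta Y_1-2\gamma\,\partial_xS(2\nabla Q\cdot\nabla w+w\Delta Q).
$$
Multiplication by a Schwartz function maps $H^2$ to $X^2$. Hence \eqref{E:f-eq}, \eqref{E:S} and \eqref{E:recover} give
\begin{equation}\label{E:F}
\|F\|_{X^1}\lesssim\gamma^{-1}\kappa N+\gamma|m|+\gamma\|w\|_{H^3}\lesssim\gamma^{-1}\kappa N+\gamma\|w\|_{H^3}.
\end{equation}

\subsection{Choice of the parameters}
Lemma \ref{L:virial}, \eqref{E:recover} and \eqref{E:F} yield
$$
\int_0^T\|w\|_{H^3}^2\,dt\lesssim\gamma^{-2}A^2\alpha^2+\gamma^2\int_0^T\|w\|_{H^3}^2\,dt+\gamma^{-2}\kappa^2\int_0^TN^2\,dt .
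$$
All the integrals are finite. Fix $\gamma$ so small that the middle term is absorbed on the left. From now on $\gamma$ is an absolute constant. By \eqref{E:first} and \eqref{E:recover},
$$
\int_0^TN^2\,dt\lesssim A\alpha^2+\int_0^T\big(\|w\|_{H^3}^2+\kappa^2N^2\big)\,dt\lesssim A^2\alpha^2+\kappa^2\int_0^TN^2\,dt .
$$
Fix $A$ large, and then take $\alpha$ small, so that $\kappa$ is small enough to absorb the last term. Letting $T\to\infty$ proves Proposition \ref{P:decay}. \qed

\section{Proof of the virial estimate assuming the spectral property}\label{S:virial}

We prove Lemma \ref{L:virial}. Let
$$
\cT g=\cL g+M_0^{-1}\la g,Q^2\ra Q .
$$
By \eqref{E:LQ} and \eqref{E:poho}, the operator $\cT$ annihilates $\Lambda Q$ and $\nabla Q$, and its range is orthogonal to $Q$ and $\nabla Q$. It maps $X^{k+2}$ to $X^k$.

Set $v=\cT w$. Then $v\in C(I;L^2)\cap L^\infty(I;X^1)$ and $v\perp Q,\nabla Q$. The functions $\partial_x\cL w$ and $v_x$ differ by a multiple of $Q_x$. Applying $\cT$ to the equation for $w$ therefore gives
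$$
\partial_tv=\cT v_x+\cT F=\cL v_x+\sigma(v)Q+\cT F .
$$
We use Lemma \ref{L:Kato} with $\phi=x$ and $g=(1-2Q)v_x+\sigma Q+\cT F$. Since
$$
2\la(1-2Q)v_x,xv\ra=-\int(1-2Q-2xQ_x)v^2,
$$
we obtain
$$
-\frac{d}{dt}\int xv^2=\cA(v)-2\la\cT F,xv\ra .
$$
By Proposition \ref{P:spectral} and \eqref{E:coercive}, $\cA(v)\gtrsim\|v\|_{H^1}^2$. Also
$$
|\la\cT F,xv\ra|\lesssim\|F\|_{X^1}\|v\|_{H^1},\qquad\Big|\int xv^2\Big|\lesssim\|w\|_{X^2}^2 .
$$
Integrating in time and using the Cauchy-Schwarz inequality, we get
$$
\int_I\|v\|_{H^1}^2\,dt\lesssim\sup_I\|w\|_{X^2}^2+\int_I\|F\|_{X^1}^2\,dt .
$$
Finally, $0$ is an isolated eigenvalue of $\cL$ with eigenspace spanned by $\nabla Q$. With elliptic regularity, this gives
$$
\|w\|_{H^3}\lesssim\|\cL w\|_{H^1}+|\la w,\nabla Q\ra|\lesssim\|v\|_{H^1}+|\la w,Z_1\ra|,
$$
and the lemma follows. \qed

\section{Proof of the spectral property}\label{S:spectral}

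The first three terms of \eqref{E:A} are nonnegative on $Q^\perp$, so only the last term is at issue. The same splitting is the starting point of \cite{HR}. We control the last term by means of
$$
p\defeq Q^2-2Q,\qquad q\defeq\Lambda Q-\tfrac12Q=\tfrac32Q+\bx\cdot\nabla Q,\qquad d\defeq\la\cL(xQ),xQ\ra .
$$
By \eqref{E:poho},
\begin{equation}\label{E:pq}
\la p,Q\ra=\la q,Q\ra=0,\qquad\la p,q\ra=M_0 .
\end{equation}
Since $Q$ is radial, with $r=|\bx|$ we have
$$
\partial_x(Q+rQ')=x\Big(Q''+\frac2rQ'\Big)=x\Delta Q=xQ-xQ^2 .
$$
Combining this with \eqref{E:LQ}, we obtain the key identity
\begin{equation}\label{E:key}
xQ=-\cL(xQ)+\partial_x\big(q-\tfrac52Q\big).
\end{equation}

\subsection{Two inequalities for the ground state}

\begin{lemma}\label{L:moments}
We have $\|p\|^2\leq4M_0$ and $\|q\|^2+3d\leq\frac32M_0$.
\end{lemma}

\begin{proof}
Let $I_k=\int Q^k$, so that $I_2=M_0$ and $I_3=2M_0$. Multiplying the equation for $Q$ by $Q^3$ gives $3\int Q^2|\nabla Q|^2=I_5-I_4$. Hence
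$$
\la\cL Q^2,Q^2\ra=\tfrac43(I_5-I_4)+I_4-2I_5=-\tfrac23I_5-\tfrac13I_4 .
$$
Since $p\perp Q$, \eqref{E:nonneg} and $\cL Q=-Q^2$ give
$$
0\leq\la\cL p,p\ra=\la\cL Q^2,Q^2\ra+4I_4-4I_3=-\tfrac23I_5+\tfrac{11}3I_4-8M_0 .
$$
By the Cauchy-Schwarz inequality, $I_5\geq I_4^2/I_3=I_4^2/(2M_0)$. It follows that
$$
(I_4-3M_0)(I_4-8M_0)\leq0 .
$$
Thus $I_4\leq8M_0$, and $\|p\|^2=I_4-4I_3+4I_2=I_4-4M_0\leq4M_0$.

For the second inequality, pair \eqref{E:key} with $xQ$:
$$
\|xQ\|^2=-d-\la q-\tfrac52Q,\,Q+xQ_x\ra .
$$
The function $q-\frac52Q$ is radial, so we may replace $Q+xQ_x$ by $Q+\frac13\bx\cdot\nabla Q=\frac13q+\frac12Q$. By \eqref{E:pq},
$$
\|q\|^2+3d=\tfrac{15}4M_0-3\|xQ\|^2 .
$$
On the other hand, $\frac12M_0=-\la xQ,Q_x\ra\leq\|xQ\|\,\|Q_x\|$ and $\|Q_x\|^2=\frac13M_0$. Hence $\|xQ\|^2\geq\frac34M_0$, which proves the claim.
\end{proof}

\subsection{Completing the squares}

\begin{proof}[Proof of Proposition \ref{P:spectral}]
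Since $v\perp Q_x$, \eqref{E:key} and the definition of $\sigma$ give
$$
\la v,xQ\ra=-\la\cL v,xQ\ra-\la v_x,q\ra,\qquad\la v_x,p\ra=\sigma M_0 .
$$
Since $Q$ is radially decreasing, $xQ_x\leq0$. Therefore
\begin{equation}\label{E:A-lower}
\cA(v)\geq\la\cL v,v\ra+2\sigma\la\cL v,xQ\ra+2\|v_x\|^2+2\sigma\la v_x,q\ra .
\end{equation}
The function $\tilde v=v+\frac32\sigma\,xQ$ is orthogonal to $Q$, so by \eqref{E:nonneg},
$$
0\leq\tfrac23\la\cL\tilde v,\tilde v\ra=\tfrac23\la\cL v,v\ra+2\sigma\la\cL v,xQ\ra+\tfrac32\sigma^2d .
$$
We also have
$$
0\leq2\big\|v_x+\tfrac\sigma2(q-p)\big\|^2=2\|v_x\|^2+2\sigma\la v_x,q\ra-2\sigma^2M_0+\tfrac12\sigma^2\|q-p\|^2 .
$$
Inserting these two inequalities into \eqref{E:A-lower}, we get
$$
\cA(v)\geq\tfrac13\la\cL v,v\ra+\tfrac12\sigma^2\big(4M_0-\|q-p\|^2-3d\big).
$$
By \eqref{E:pq} and Lemma \ref{L:moments},
$$
\|q-p\|^2+3d=\big(\|q\|^2+3d\big)-2M_0+\|p\|^2\leq\tfrac72M_0 .
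$$
Hence $\cA(v)\geq\frac13\la\cL v,v\ra+\frac14M_0\sigma^2$.
\end{proof}

This completes the proofs of Theorems \ref{T:weak} and \ref{T:main}.

\end{document}
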